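\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{First-order valence transition of a magnetic impurity in a
Luttinger liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rigorous bounds are obtained for the occupancy of a generalized Anderson
impurity in a Luttinger liquid, allowing arbitrary on-site repulsion,
exchange, and backward potential scattering.
For $K_\rho<1/8$, weak hybridization, and no forward potential scattering,
the mixed-valence regime disappears: the local-moment regime ends at a
first-order transition, where the occupancy jumps by nearly one electron.
The same happens at any fixed hybridization once the bulk repulsion is
strong enough.
For weaker repulsion, the width of the mixed-valence regime is bounded by a
power of the hybridization whose exponent diverges as $K_\rho\to1/8$.
\end{abstract}

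\maketitle

An impurity level in a conductor raises two questions: when it carries a
magnetic moment, and how that moment is screened.
In an ordinary metal the first has a smooth answer.
As the level is raised through the Fermi energy, the moment gives way to a
mixed-valence regime of fractional occupancy, and then to an empty orbital.
In a repulsive Luttinger liquid the outcome is harder to establish.
Correlations impede tunneling onto the level, but the level also generates
backward scattering, which grows at low energies \cite{KF}.
Thus even an arbitrarily weak hybridization leads to a strong-coupling
problem.

The screening of a preformed moment has been studied extensively
\cite{kondo,Maki}.
Its formation was addressed by Phillips and Sandler for a chiral host
\cite{PS}, and by Schiller and Ingersent for a generalized Anderson model in
the full Luttinger liquid \cite{SI}.
The latter authors integrated perturbative renormalization-group (RG)
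equations until one coupling became large.
They found that repulsion enlarges the local-moment regime, but that mixed
valence persists even where the hybridization is formally irrelevant.
For a spinless level, scaling arguments and numerical work give a
discontinuous occupancy at strong repulsion \cite{FM,GB}.
Related charge localization has been found, by RG methods, for Anderson
impurities in Fermi liquids with additional screening or dissipation
\cite{Si,diss}.
The rigorous results known to us concern the inverse-square Ising chain and
the spin-boson model \cite{Ising,Spohn}.
They rely on positive weights and on a symmetry between the two competing
states.
Neither is available for a general magnetic impurity.

In this paper we bound the exact equilibrium occupancy of the full model of
Ref.~\cite{SI}.
We show that the growth of the local-moment regime ends in the elimination
of mixed valence, and that the crossover bounding this regime becomes a
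phase transition.
The proof isolates one set of charge modes, whose orthogonality catastrophe
cannot be undone by any flow of the exchange or backward scattering.
It controls the kink expansion at every time scale by operator norms, so it
needs neither positivity nor any knowledge of the strong-coupling fixed
point.

We place the impurity at $x=0$ on a ring of length $L\ge a$, where $a$ is
the short-distance cutoff, and work in the grand canonical ensemble with
\begin{align}
H={}&H_{\rm Lutt}+\varepsilon_d n+\tfrac12Un(n-1)\nonumber\\
&+t\sqrt a\sum_{p,s}\bigl(d_s^\dagger\Psi_{p,s}+{\rm H.c.}\bigr)
 +a\sum_{p,p',i}J^i_{pp'}S^i\,\Psi^\dagger_p\frac{\sigma^i}{2}\Psi_{p'}
 \nonumber\\
&+an\sum_{p,s}\bigl(V_F\!:\!\Psi^\dagger_{p,s}\Psi_{p,s}\!:
 +V_B\Psi^\dagger_{p,s}\Psi_{-p,s}\bigr).
\label{H}
\end{align}
Here $n\in\{0,1,2\}$ and ${\bf S}$ are the impurity occupancy and spin,
$p=\pm$ labels right and left movers, and $U=\infty$ is allowed.
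The exchange may be forward or backward, of either sign, and anisotropic.
$H_{\rm Lutt}$ is the usual Gaussian Hamiltonian for the charge and spin
fields $\theta_{\rho,\sigma}$ and $\phi_{\rho,\sigma}$.
Its charge sector has interaction parameter $K_\rho$, velocity $v$, and
bandwidth $D_0=\pi v/a$.
The fermion fields at the impurity site are
\[
\Psi_{p,s}=\frac{F_{p,s}}{\sqrt{2\pi a}}\,
e^{i\sqrt{\pi/2}\,[\theta_\rho+p\phi_\rho+s(\theta_\sigma+p\phi_\sigma)]},
\]
with unitary Klein factors $F_{p,s}$, and with each mode of wave number $k$
damped by $e^{-a|k|/2}$.
Bilinears take their standard bosonized form: they are either densities or
bounded vertex operators in which $\theta_\rho$ cancels.

The charge modes separate into two sets of standing waves, each with
frequencies $\omega_\nu=2\pi v\nu/L$, $\nu\ge1$.
One set makes up $\phi_\rho(0)$.
The other, with Hamiltonian $H_b=\sum\omega_\nu b^\dagger_\nu b_\nu$, makes
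up
\[
\vartheta_0\equiv\sqrt{\pi/2}\,\theta_\rho(0)
=\sum_\nu\frac{e^{-a\omega_\nu/2v}}{\sqrt{4K_\rho\nu}}\,
(b_\nu+b_\nu^\dagger).
\]
Apart from its zero mode, the charge density at the origin is
$-(2K_\rho/\pi v)\,i[H_b,\vartheta_0]$.
The $b_\nu$ therefore couple to the impurity only through $t$ and $V_F$.
The unitary transformation $\exp(2iK_\rho V_Fn\vartheta_0/D_0)$ removes the
second coupling, leaving a term proportional to $n^2$, and gives
$H=H_0+H_1$ with
\begin{equation}
H_0=A+\varepsilon_dn+H_b,\qquad H_1=Be^{i\vartheta}+{\rm H.c.}
\label{split}
\end{equation}
Here $\vartheta=\sum_\nu\sqrt{2\lambda_\nu}\,(b_\nu+b_\nu^\dagger)$, and
\begin{equation}
\lambda_\nu=\frac{\alpha}{\nu}\,e^{-a\omega_\nu/v},\qquad
\alpha=\frac{(1-2K_\rho V_F/D_0)^2}{8K_\rho}.
\label{alpha}
\end{equation}
The operators $A$ and $B$ do not act on the $b_\nu$.
$A$ commutes with $n$ and contains all the exchange and backward
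scattering, while $B$ raises $n$ by one.
The operator norm of $H_1$ is at most $4|t|/\sqrt{2\pi}<2|t|$.
Nothing else about $A$ or $B$ will be used, except that $e^{-H/T}$ has a
finite trace.

The free energy ${\cal F}$ is concave in $\varepsilon_d$, with derivative
$\langle n\rangle$.
For $0<\delta<1/4$, we define the mixed-valence window between the
occupancies $q$ and $q+1$ as the interval of $\varepsilon_d$ on which
\[
q+2\delta\le\langle n\rangle\le q+1-2\delta ,
\]
and denote its width by $W$.
Our main result is the following.

\emph{Fix $\delta$, $\alpha_0>0$, and $0<\kappa<1$.
There are constants $c,C>0$, depending only on these three numbers, such
that for all $\alpha\ge\alpha_0$, $|t|\le c\alpha D_0$, and
$0<T\le c\alpha D_0$,}
\begin{equation}
\frac{W}{\alpha D_0}\le C\left[\Bigl(\frac aL\Bigr)^{1-\kappa}
+\Bigl(\frac{T}{\alpha D_0}\Bigr)^{1-\kappa}+{\cal R}\right],
\label{main}
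\end{equation}
\emph{where}
\[
{\cal R}=\begin{cases}
0,&\alpha_0>1,\\
(|t|/\alpha D_0)^{1/(1-\alpha_0+\kappa)},&\alpha_0\le1 .
\end{cases}
\]
\emph{In particular, the bound is uniform in $U$, $V_B$, all exchange
couplings, and the parameters of the spin sector.}

The derivation has three steps.
We first extract the orthogonality factor of a single kink.
We then show, scale by scale, that histories with noninteger time averages
are suppressed.
Finally we convert this suppression into a bound on $W$.
The use of blocks with growing scale ratios follows Duminil-Copin, Garban,
and Tassion \cite{DGT}.
The use of H\"older's inequality and of shifted Gaussian fields is modeled
on chessboard estimates and Gaussian domination \cite{FILS}.
What we add is a norm on functions of the history that takes the place of a
probability.

On an imaginary-time interval $I$ of length $|I|\le1/T$, expand
$e^{-|I|(H-{\cal F})}$ in powers of $H_1$, inserting projectors onto the
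values of $n$.
Each term belongs to a history $n(\tau)$, a step function with kinks
$e_i=\pm1$ at times $\tau_i$.
For a bounded function $F$ of the history, let ${\cal T}[F]$ be this series
with every term multiplied by $F$.
We define
\begin{equation}
\|F\|=\sup_h\,\Bigl\|{\cal T}\bigl[F\,e^{i\int_I h(\tau)n(\tau)d\tau}\bigr]
\Bigr\|_{1/(T|I|)},
\label{norm}
\end{equation}
where $h$ is real and piecewise continuous, and
$\|O\|_p=({\rm Tr}\,|O|^p)^{1/p}$.
Since $H_0$ is the part of $H$ diagonal in $n$, Peierls' inequality gives
${\rm Tr}\,e^{-H_0/T}\le{\rm Tr}\,e^{-H/T}$.
H\"older's inequality \cite{Simon} then shows that the series converges
absolutely in the norm appearing in Eq.~(\ref{norm}).
Besides the triangle inequality, $\|\cdot\|$ has three properties.

(a) $\|1\|\le1$.
Indeed, the Trotter approximants to ${\cal T}[e^{i\int hn}]$ are products
of unitaries and of factors $e^{-\Delta\tau(H-{\cal F})}$.
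Each such factor has unit norm $\|\cdot\|_{1/(T\Delta\tau)}$, and
H\"older's inequality applies.

(b) If the $F_i$ depend on nonoverlapping subintervals, then
$\|\prod F_i\|\le\prod\|F_i\|$, because ${\cal T}$ factorizes.
This bound survives the insertion of unitary operators at times that are
not interior to those subintervals.

(c) Let $f({\bf x})=\int e^{i{\bf y}\cdot{\bf x}}d\mu({\bf y})$, and let
$|f|_*$ be the total variation of $\mu$.
If each component of ${\bf X}$ has the form $\int hn\,d\tau$, then
$\|f({\bf X})F\|\le|f|_*\|F\|$.
This is the purpose of the supremum in Eq.~(\ref{norm}).

We shall need two consequences of the Cauchy-Schwarz inequality.
A trapezoid equal to $1$ for $|x|\le x_1$ and to $0$ for $|x|\ge x_1+x_2$
is a convolution of two rectangles, so it has
$|f|_*^2\le1+2x_1/x_2$.
A general function of one variable has
$|f|_*^2\le\frac12\int(|f|^2+|f'|^2)\,dx$.

To extract the orthogonality factor, consider the contribution of one mode
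$b_\nu$ to a given history.
It is a product of free propagators and of unitaries
$\exp[ie_i\sqrt{2\lambda_\nu}(b_\nu+b_\nu^\dagger)]$.
Normal ordering turns it into the number
\[
\exp\Bigl(-\lambda_\nu\sum_{i,i'}e_ie_{i'}
e^{-\omega_\nu|\tau_i-\tau_{i'}|}\Bigr)
\]
times an operator that depends on the kinks only through the two sums
$\sum_ie_ie^{\pm\omega_\nu\tau_i}$.
This holds for any real charges $e_i$.
Now insert three more such unitaries, with charge $c_\nu$ at a time $x$ and
charges $-c_\nu/(2\cosh\omega_\nu R)$ at times $x\pm R$.
Both sums are unchanged.
The potential of the three test charges is $c_\nu P_\nu(\tau-x)$, where
\[
P_\nu(\tau)=\frac{\sinh\omega_\nu(R-|\tau|)}{\cosh\omega_\nu R}
\quad(|\tau|\le R),
\]
and $P_\nu=0$ otherwise.
The insertion thus multiplies the term by
$\exp[-2\lambda_\nu c_\nu\sum_ie_iP_\nu(\tau_i-x)
-\lambda_\nu c_\nu^2P_\nu(0)]$.

Take $c_\nu=\mp\mu_\nu/\lambda_\nu$ with $0\le\mu_\nu\le\lambda_\nu$, and
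put $P=\sum\mu_\nu P_\nu$.
The total multiplier is $e^{\pm2X-\Sigma}$, where the constant $\Sigma$ is
at most $P(0)$, and
\begin{align}
X&=\sum_ie_iP(\tau_i-x)\nonumber\\
&=\int_0^R g(s)\,[n(x+s)-n(x-s)]\,ds .
\label{X}
\end{align}
The function $g=-P'$ is positive and decreasing on $(0,R)$.
Property (b) now gives
\begin{equation}
\|e^{\pm2X}F\|\le e^{P(0)}\|F\|,
\label{shift}
\end{equation}
provided that $F$ depends on a subinterval whose interior avoids $x$ and
$x\pm R$.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{ll}
Quantity & Value at scale $k$\\ \hline
Scale ratio & $M_k=M^{k+1}$\\
Block length & $\ell_k=N_k\ell_0,\quad N_k=M^{k(k+1)/2}$\\
Tolerance & $\delta_k=(1-2^{-k})\delta$\\
Ramp width & $\eta_k=2^{-k-2}\delta$\\
Fourier bound & $w_k=4/\eta_k$\\
Range of test charges & $R=r\ell_k,\quad r=\lfloor\eta_kM_k/4\rfloor$\\
\end{tabular}
\end{ruledtabular}
\caption{Parameters of the block construction, for $k=0,1,2,\dots$.
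They satisfy $\ell_{k+1}=M_k\ell_k$ and
$\delta_{k+1}=\delta_k+2\eta_k<\delta$.
The integer $M$ is chosen large, independently of $k$ and of the
couplings.}
\label{tab}
\end{table}

We next fix the scales.
Choose $0<\gamma<\gamma_1<\alpha_0$, with $\gamma>1$ if $\alpha_0>1$, and
$\gamma>\alpha_0-\kappa/2$ otherwise.
Reducing $\delta$ only widens the window, so we may assume that
$\gamma_2\equiv(1-4\delta)\gamma_1>\gamma$.
Set
\[
\Lambda=(v/a)\ln(\alpha_0/\gamma_1),\qquad
\ell_0=\alpha_0/(\alpha\Lambda).
\]
Then $1/\ell_0$ is a constant multiple of $\alpha D_0$, and
$\lambda_\nu\ge(\alpha/\alpha_0)\gamma_1/\nu$ for $\omega_\nu\le\Lambda$.
The remaining parameters are listed in Table~\ref{tab}.

At scale $k$, write $\ell=\ell_k$ and $\ell'=\max(\ell,1/\Lambda)$, and
suppose that $N_{k+1}\le\Lambda/\omega_1$.
We use the weights $\mu_\nu=\gamma_1\ell'/(\nu\ell)$ for
$\omega_\nu\le1/\ell'$, and $\mu_\nu=0$ for higher modes.
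They are admissible because $\ell'/\ell\le\alpha/\alpha_0$, and they give
\begin{equation}
\ell g(0)\le\gamma_1,\qquad
\gamma_1(\ln r-1)\le P(0)\le\gamma_1r .
\label{P}
\end{equation}
The upper bounds follow from $g(0)=\sum\mu_\nu\omega_\nu$ and
$P(0)\le Rg(0)$.
For the lower bound, let $y=\omega_1r\ell'\le\omega_1N_{k+1}/\Lambda\le1$.
Concavity of $\tanh$, followed by comparison with an integral, yields
\[
\frac{P(0)}{\gamma_1}\ge\sum_{\nu\le r/y}\frac{\tanh\nu y}{\nu}
\ge\int_1^r\frac{\tanh u}{u}\,du\ge\ln r-1 .
\]

Let $m$ and $m'$ be the means of $n(\tau)$ over two adjacent blocks of
length $\ell_k$.
Let $u_k$ be the trapezoid with $x_1=\delta_k$ and $x_2=\eta_k$.
We measure the departure of the pair from a common integer occupancy by
\begin{equation}
\chi=1-\sum_{q=0}^2u_k(m-q)\,u_k(m'-q),\qquad z_k=\|\chi\| .
\label{chi}
\end{equation}
Both $|\chi|_*$ and $|1-\chi|_*$ are at most $w_k$.
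The number $z_k$ plays the part of a running kink fugacity.

At $k=0$, $\chi$ vanishes on histories without kinks.
Duhamel's formula, together with (a) for $H$ and its analogue for $H_0$,
shows that the indicator function of all other histories has norm at most
$4\ell_0|t|$.
By (c),
\begin{equation}
z_0\le\zeta\equiv4w_0\ell_0|t| .
\label{z0}
\end{equation}
We now prove that, for sufficiently large $M$,
\begin{equation}
z_{k+1}\le M_k^{1-\gamma}z_k
\label{flow}
\end{equation}
whenever $z_k\le M_k^{-2\gamma-6}$, $N_{k+1}\le\Lambda/\omega_1$, and
$2\ell_{k+1}\le1/T$.

Divide an interval of length $2\ell_{k+1}$ into $2M_k$ blocks of length
$\ell$.
Let $\chi_j$, $1\le j<2M_k$, be the function (\ref{chi}) for blocks $j$ and
$j+1$, and set $\chi_0=0$.
Let $\hat\chi$ be the function at scale $k+1$ for the whole interval.
We take $M$ large enough that $r\ge2$.
Call a block $q$-like if its mean is within $\delta_k+\eta_k$ of the
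integer $q$.
If $\chi_j\ne1$, then blocks $j$ and $j+1$ are $q$-like with the same $q$.
If all but at most $r+1$ blocks are $q$-like with a common $q$, then the
mean over either half of the interval differs from $q$ by at most
$\delta_k+\eta_k+2(r+1)/M_k\le\delta_{k+1}$, so that $\hat\chi=0$.
In particular, $\hat\chi\prod_j(1-\chi_j)=0$.
Telescoping this product gives
\begin{equation}
\hat\chi=\sum_j\hat\chi\,\chi_j(1-\chi_{j-1})\,\Pi_j^- ,
\label{tele}
\end{equation}
where we define $\Pi_j^-=\prod_{i\le j-2}(1-\chi_i)$ and
$\Pi_j^+=\prod_{i\ge j+2}(1-\chi_i)$.

Consider a history with $\hat\chi\Pi_j^-\Pi_j^+\ne0$.
By the preceding remarks, $r<j<2M_k-r$, the blocks before $j$ are
$q_-$-like, those after $j+1$ are $q_+$-like, and $q_+\ne q_-$.
The history thus contains a single coarse-grained kink.
Place $x$ at the start of block $j$, so that $x\pm R$ lie within the
interval.
For $0\le s\le R$,
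\[
\Bigl|\int_0^s[n(x\pm s')-q_\pm]\,ds'\Bigr|\le\delta s+(4\pm2)\ell ,
\]
since only blocks $j$ and $j+1$, and one incomplete block on each side,
escape the tolerance $\delta$.
Integrating by parts in Eq.~(\ref{X}), and using the monotonicity of $g$,
we find $|X-(q_+-q_-)P(0)|\le2\delta P(0)+8\ell g(0)$.
Hence
\begin{equation}
|X|\ge X_0\equiv(1-2\delta)P(0)-8\gamma_1 ,
\label{X0}
\end{equation}
and $X_0\ge1$ for large $M$.

For $r<j<2M_k-r$, let $\Phi_j$ be the function of $X$ that equals $0$ for
$|X|\le X_0-1$, equals $1$ for $|X|\ge X_0$, and is linear in between.
For other $j$, set $\Phi_j=0$.
We have shown that $\hat\chi\Pi_j^-\Pi_j^+(1-\Phi_j)=0$ in every case.
In Eq.~(\ref{tele}) we may therefore replace $\Pi_j^-$ by
\begin{equation}
\Phi_j+(\Pi_j^--1)-(1-\Phi_j)(\Pi_j^-\Pi_j^+-1).
\label{three}
\end{equation}
By (c), the common factor $\hat\chi(1-\chi_{j-1})$ costs at most
$w_{k+1}w_k$.

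The first term of (\ref{three}) carries the orthogonality factor.
Write $\Phi_j=e^{2X}G(X)+e^{-2X}G(-X)$, where $G=e^{-2X}\Phi_j$ for $X>0$
and $G=0$ otherwise.
On the support $X\ge X_0-1$ we have $|G|\le e^{-2X}$ and
$|G'|\le2e^{-2X}$, so $|G|_*\le e^{2-2X_0}$.
None of the times $x$, $x\pm R$ is interior to the pair of blocks $j$,
$j+1$.
Property (c) and Eqs.~(\ref{shift}), (\ref{P}), and (\ref{X0}) then give
\begin{equation}
\|\Phi_j\chi_j\|\le2e^{2-2X_0+P(0)}z_k\le C_1r^{-\gamma_2}z_k ,
\label{one}
\end{equation}
with $C_1=2e^{2+17\gamma_1}$.

The other two terms of (\ref{three}) contain at least one further defect.
Expand $\Pi_j^--1$ or $\Pi_j^-\Pi_j^+-1$ in monomials
$\prod_{i\in Q}\chi_i$, where $Q$ is nonempty and $|i-j|\ge2$ on $Q$.
At least half of the indices in $Q$ have the same parity.
Their pairs of blocks overlap neither each other nor pair $j$.
Applying (b) to these, and (c) to the rest, gives
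$\|\chi_j\prod_{i\in Q}\chi_i\|\le z_k(z_kw_k)^{|Q|/2}$.
The sum over $Q$ is at most
\[
z_k\bigl[(1+\sqrt{z_kw_k})^{2M_k}-1\bigr]\le4M_kz_k\sqrt{z_kw_k},
\]
because $2M_k\sqrt{z_kw_k}\le1$ for large $M$.
Moreover $1+|1-\Phi_j|_*\le2+\sqrt{2\gamma_1r}\le M_k$.
Summing over $j$, we obtain
\begin{equation}
z_{k+1}\le2M_kw_kw_{k+1}
\bigl[C_1r^{-\gamma_2}+4M_k^2\sqrt{z_kw_k}\bigr]z_k .
\label{rec}
\end{equation}
Now $r\ge M_k/(2w_k)$, $\gamma_2>\gamma$, and
$\sqrt{z_k}\le M_k^{-\gamma-3}$.
For large $M$, the ratio $M_k=M^{k+1}$ exceeds any fixed power of
$w_{k+1}=2^{k+5}/\delta$, simultaneously for all $k$.
A single choice of $M$ therefore meets all the requirements above, and
makes each of the two terms in Eq.~(\ref{rec}) at most
$\frac12M_k^{1-\gamma}z_k$.
This proves Eq.~(\ref{flow}), uniformly in $\varepsilon_d$.

To connect $z_k$ with the occupancy, set $Y=32/\delta$ and
$N=\lceil10Y\rceil$.
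We claim that if $z_k\le1/2$ for all $\varepsilon_d$, then
\begin{equation}
W<2YN/\ell_k .
\label{W}
\end{equation}
Suppose not, and cut the window into $N$ equal parts.
On one of them $\langle n\rangle$ varies by at most $1/N$.
Take $\varepsilon_d$ at the center of that part, and call the occupancy
there $n_*$.
With $m$ the mean over one block of length $\ell=\ell_k$, define the entire
function
\[
f(s)={\rm Tr}\bigl\{e^{-(1/T-\ell)(H-{\cal F})}\,
{\cal T}[e^{s(m-n_*)}]\bigr\},
\]
for which $f(0)=1$.
The real part $s'$ of $s$ merely shifts $\varepsilon_d$ by $-s'/\ell$.
The argument for (a) thus gives
\[
\ln|f(s)|\le\ell\,[{\cal F}(\varepsilon_d)
-{\cal F}(\varepsilon_d-s'/\ell)]-n_*s' .
\]
Consequently $|f|\le1$ on the imaginary axis, and $|f|\le e^{1/10}$ on the
disk $|s|\le Y$.
By the Borel-Carath\'eodory inequality,
$|f(s)-1|\le2(e^{1/10}-1)<1/4$ for $|s|\le Y/2$.

The triangle function $\Delta(m)=\max(0,1-|m-n_*|/\delta)$ is the average
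of $e^{iy(m-n_*)}$ over the probability density
$(1-\cos\delta y)/(\pi\delta y^2)$.
This density has weight at most $8/(\pi\delta Y)<0.08$ outside
$|y|\le Y/2$.
The average of ${\rm Re}\,f(iy)$ therefore exceeds
$0.75\times0.92-0.08>1/2$.
On the other hand, $n_*$ is at least $2\delta$ from every integer, so
$\Delta=\Delta\chi$.
Since $|\Delta|_*=1$, property (c) and H\"older's inequality bound the same
average by $\|\Delta\|\le z_k\le1/2$.
This contradiction establishes Eq.~(\ref{W}).

It remains to iterate.
Choose $c$ small enough that $2\ell_0\le1/T$ and
$\zeta\le M_0^{-2\gamma-6}$.
Let $k$ be the first index at which one of the conditions
\[
N_{k+1}\le\frac{\Lambda}{\omega_1},\quad
2\ell_{k+1}\le\frac1T,\quad
\zeta N_{k+1}^{1-\gamma}\le M_{k+1}^{-2\gamma-6}
\]
fails.
Equations (\ref{z0}) and (\ref{flow}) give
$z_k\le\zeta N_k^{1-\gamma}\le1/2$, so $W\le{\rm const}/(\ell_0N_k)$.
Both $M_k$ and $M_{k+1}$ grow more slowly than any power of $N_k$.
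Failure of the first or second condition thus yields the first or second
term of Eq.~(\ref{main}).
If $\alpha_0>1$, then $\gamma>1$, the sequence
$N_k^{1-\gamma}M_k^{2\gamma+6}$ is bounded, and for small $c$ the third
condition never fails.
If $\alpha_0\le1$, its failure implies
$N_k^{1-\alpha_0+\kappa}\ge{\rm const}/\zeta$, which yields the term
${\cal R}$.
The proof of Eq.~(\ref{main}) is complete.

Consider now the consequences for $\alpha>1$, which at $V_F=0$ means
$K_\rho<1/8$.
For $|t|\le c\alpha D_0$, every mixed-valence window shrinks to a point as
$T\to0$ and $L\to\infty$, in either order.
The windows remain at finite $\varepsilon_d$, because $H_1$ changes
${\cal F}$ by at most $2|t|$, while the free energies of the different
charge sectors of $H_0$ differ by bounded amounts.
Any limit of the monotonic curves $\langle n\rangle(\varepsilon_d)$
therefore has jumps of at least $1-4\delta$.
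Since $\langle n\rangle=\partial{\cal F}/\partial\varepsilon_d$, these are
first-order transitions.
As $\delta$ is arbitrary, the jump approaches a full electron as $t\to0$.
Moreover $\alpha D_0\sim D_0/8K_\rho$ as $K_\rho\to0$, so the transition
occurs for any fixed $t$ and $V_F$ at sufficiently strong repulsion.
At low $T>0$, for $L\to\infty$, the peak charge susceptibility is at least
$(1-4\delta)/W\ge{\rm const}\times T^{\kappa-1}$.
It obeys a Curie law up to an arbitrarily small loss in the exponent.

For $U=\infty$ there is one transition, between a nearly empty orbital and
a local moment with
$\langle{\bf S}^2\rangle=\frac34\langle n\rangle\ge\frac34(1-2\delta)$.
For finite $U$, let $E_q$ be the lowest energy of $H_0$ at occupancy $q$,
and suppose that $U_*=E_0+E_2-2E_1>0$.
In the ground state, $\langle H_0\rangle\le\min_qE_q+2|t|$.
At least one of the sectors $n=0,2$ lies $U_*/2$ or more above $n=1$, and
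so has probability at most $4|t|/U_*$.
On the plateau $|\langle n\rangle-1|<2\delta$, the probability of single
occupancy is then at least $1-2\delta-8|t|/U_*$.
At weak hybridization this plateau is a local-moment regime bounded by two
first-order transitions.
This holds whether the moment is subsequently screened or lies in the
potential-scattering regime of Ref.~\cite{SI}.

For $K_\rho>1/8$ and $V_F=0$, Eq.~(\ref{main}) bounds the zero-temperature
width by
\begin{equation}
W\le{\rm const}\times D_0\,|t/D_0|^{\xi}
\quad\text{for any }\xi<\frac{8K_\rho}{8K_\rho-1}.
\end{equation}
Once $K_\rho<1/4$, the window is thus parametrically narrower than the
Fermi-liquid width $t^2/D_0$, whatever the other couplings.
At $K_\rho=1/8$ it closes faster than any power of $t$.
The bound is not optimal near $K_\rho=1$, since it exploits only one of the
four sets of bosonic modes.

The condition $K_\rho<1/8$ differs from the condition
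$K_\rho<3-\sqrt8$ for the hybridization to be irrelevant at weak coupling
\cite{SI}.
The latter uses the full dimension $\alpha+(2+K_\rho)/8$, whose second part
comes from modes that backward scattering drives to strong coupling.
If the empty and occupied impurities leave those modes at the same fixed
point, only $\alpha$ should survive.
We therefore expect $1/8$ to be the exact threshold for the plain Anderson
model at weak hybridization, but we have not proved that its occupancy is
continuous for $K_\rho>1/8$.
For the general class (\ref{split}) the threshold $\alpha=1$ cannot be
lowered.
That class contains the Ohmic spin-boson model, which has no localized phase
for $\alpha<1$ \cite{Spohn}.
It also contains the spinless level at the end of a wire, with
$\alpha=1/2K$, so Eq.~(\ref{main}) proves the discontinuity for $K<1/2$
predicted in Ref.~\cite{FM}.

In summary, we have obtained a nonperturbative bound on the mixed-valence
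regime of a magnetic impurity in a Luttinger liquid, valid for all
strengths of the exchange and backward scattering.
For $\alpha>1$ and hybridization below a constant multiple of
$\alpha D_0$, this regime is absent from the ground-state phase diagram.
The local moment then persists up to a first-order valence transition.
The argument makes no assumption about how, or whether, the moment is
screened, and it does not determine the Kondo scale.

\begin{thebibliography}{99}
\bibitem{KF} C. L. Kane and M. P. A. Fisher, Phys. Rev. Lett. {\bf 68},
1220 (1992); Phys. Rev. B {\bf 46}, 15233 (1992).
\bibitem{kondo} D.-H. Lee and J. Toner, Phys. Rev. Lett. {\bf 69}, 3378
(1992); A. Furusaki and N. Nagaosa, {\it ibid.} {\bf 72}, 892 (1994);
M. Fabrizio and A. O. Gogolin, Phys. Rev. B {\bf 51}, 17827 (1995).
For a review, see A. Furusaki, J. Phys. Soc. Jpn. {\bf 74}, 73 (2005).
\bibitem{Maki} J. Maki, L. Stocker, and O. Zilberberg, arXiv:2601.11449.
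\bibitem{PS} P. Phillips and N. Sandler, arXiv:cond-mat/9607083.
\bibitem{SI} A. Schiller and K. Ingersent, arXiv:cond-mat/9609159.
\bibitem{FM} A. Furusaki and K. A. Matveev, Phys. Rev. Lett. {\bf 88},
226404 (2002).
\bibitem{GB} M. Goldstein, Y. Weiss, and R. Berkovits, Europhys. Lett.
{\bf 86}, 67012 (2009). For the side-coupled geometry, see I. V. Lerner,
V. I. Yudson, and I. V. Yurkevich, Phys. Rev. Lett. {\bf 100}, 256805
(2008); M. Goldstein and R. Berkovits, {\it ibid.} {\bf 104}, 106403
(2010); arXiv:1101.3723.
\bibitem{Si} Q. Si and G. Kotliar, Phys. Rev. Lett. {\bf 70}, 3143 (1993).
\bibitem{diss} L. Borda, G. Zar\'and, and D. Goldhaber-Gordon,
arXiv:cond-mat/0602019; M. Cheng, M. T. Glossop, and K. Ingersent,
Phys. Rev. B {\bf 80}, 165113 (2009).
\bibitem{Ising} J. Fr\"ohlich and T. Spencer, Commun. Math. Phys. {\bf 84},
87 (1982); J. Z. Imbrie and C. M. Newman, {\it ibid.} {\bf 118}, 303
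(1988); M. Aizenman, J. T. Chayes, L. Chayes, and C. M. Newman, J. Stat.
Phys. {\bf 50}, 1 (1988).
\bibitem{Spohn} H. Spohn and R. D\"umcke, J. Stat. Phys. {\bf 41}, 389
(1985); H. Spohn, Commun. Math. Phys. {\bf 123}, 277 (1989).
\bibitem{DGT} H. Duminil-Copin, C. Garban, and V. Tassion,
arXiv:2011.04642.
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb, and B. Simon, Commun.
Math. Phys. {\bf 62}, 1 (1978).
\bibitem{Simon} B. Simon, {\it Trace Ideals and Their Applications}, 2nd
ed. (American Mathematical Society, Providence, 2005).
We use $\|O_1O_2\|_p\le\|O_1\|_{p_1}\|O_2\|_{p_2}$ for
$1/p=1/p_1+1/p_2\le1$, and the lower semicontinuity of these norms under
strong limits.
\end{thebibliography}

\end{document}
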